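\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Bb}{\mathfrak B}
\newcommand{\HS}{\mathscr H}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Approximation of Sierpi\'nski carpets by discrete graphs]
{Approximation of Sierpi\'nski carpets by discrete graphs: norm resolvent convergence at an exponential rate}
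\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every generalised Sierpi\'nski carpet, in any dimension, the canonical energy form is quasi-unitarily equivalent to the rescaled energy of the $m$-th cell graph, with an error exponentially small in $m$. The same holds for the Neumann energy of the $m$-th pre-carpet. Hence resolvents, heat operators and eigenvalues converge at an exponential rate.

This extends a theorem of Post and Simmer from post-critically finite to infinitely ramified fractals. In their original setting we square the resolvent error, and we determine its exact order for self-similar measures.
\end{abstract}

\maketitle

\section{Introduction}

Post and Simmer \cite[Thm.~1.1]{PS} proved that the energy form of a post-critically finite (pcf) fractal and the energy forms of its approximating graphs are $\delta_m$-quasi-unitarily equivalent, with $\delta_m$ decaying exponentially. This notion, recalled in Section~\ref{sec:abstract}, is a quantitative form of norm resolvent convergence in varying Hilbert spaces. Their proof rests on an exact identity: the graph energy of a function equals the fractal energy of its harmonic extension. The purpose of this article is to reach the same conclusion for Sierpi\'nski carpets, where no such identity is available.

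Let $K\subset Q=[0,1]^d$ be a generalised Sierpi\'nski carpet (Definition~\ref{def:gsc}), generated by $N$ similarities $F_j$ of ratio $1/L$. For a word $w\in W_m=\{1,\dots,N\}^m$ put
\[
F_w=F_{w_1}\circ\dots\circ F_{w_m},\qquad Q_w=F_w(Q),\qquad K_w=F_w(K),\qquad u_w=u\circ F_w .
\]
We call $Q_w$ an \emph{$m$-cube} and $K_w$ an \emph{$m$-cell}. Let $\mu$ be the uniform self-similar probability measure. The canonical energy form $(\E,\F)$ in $L^2(K,\mu)$ satisfies $\E(u)=\rho\sum_j\E(u\circ F_j)$ for some $\rho>0$. We write $\Delta\ge0$ for its operator and set $\tau=N\rho>1$.

We treat the two classical approximations of $K$.
\begin{itemize}
\item \emph{Cell graphs.} For $v,w\in W_m$ write $v\sim w$ if $Q_v\cap Q_w$ is a $(d-1)$-dimensional face. Let $\HS_m=\ell^2(W_m)$ with the uniform probability measure, and
\[
\D_m(f)=\rho^m\sum_{\{v,w\}:\,v\sim w}|f(v)-f(w)|^2 .
\]
The identification operator $J\colon\HS_m\to L^2(K,\mu)$ is given by $Jf=f(w)$ on $K_w$.
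\item \emph{Pre-carpets.} Let $\Omega_m$ be the interior of the union of the $m$-cubes. Let $\HS_m=L^2(\Omega_m)$ with normalised Lebesgue measure, and
\[
\D_m(f)=\rho^m\sum_{w\in W_m}\int_Q|\nabla f_w|^2\,dx,\qquad f\in H^1(\Omega_m).
\]
Here $Jf$ equals, on $K_w$, the mean of $f$ over $Q_w$.
\end{itemize}

\subsection{Main results}
Eigenvalues $0=\lambda_1<\lambda_2\le\dots$ are listed with multiplicity.

\begin{theorem}\label{thm:main}
Let $K$ be a generalised Sierpi\'nski carpet, approximated by cell graphs or by pre-carpets. There are $\kappa,C>0$ and $\theta\in(0,1)$ such that, for all $m$, the forms $\kappa\D_m$ and $\E$ are $C\theta^m$-quasi-unitarily equivalent with identification operator $J$. The operator $\Delta_m$ of $\kappa\D_m$ satisfies
\begin{gather}
C^{-1}\tau^{-m}\le\|(\Delta+1)^{-1}-J(\Delta_m+1)^{-1}J^*\|\le C\theta^m,\label{eq:res}\\
|\lambda_k(\Delta_m)^{-1}-\lambda_k(\Delta)^{-1}|\le C\theta^m\qquad(2\le k\le\dim\HS_m).\label{eq:ev}
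\end{gather}
\end{theorem}

There is no restriction on the spectral dimension, so functions of finite energy may be discontinuous. The lower bound in \eqref{eq:res} shows that the convergence is not faster than exponential. The abstract theory of \cite[Ch.~4]{Po}, used as in \cite[Cor.~1.2--1.3]{PS}, gives the following consequence.

\begin{corollary}
Let $\eta(\lambda)=e^{-t\lambda}$ with $t>0$, or let $\eta$ be the indicator function of a bounded interval whose end points are not eigenvalues of $\Delta$. Then $\|\eta(\Delta)-J\eta(\Delta_m)J^*\|\le C_\eta\theta^m$.
\end{corollary}

Our second theorem concerns the setting of \cite{PS} itself, recalled in Subsection~\ref{ssec:pcf}. There $r_w$ is the product of the renormalisation factors along $w$, and $d_K$ is the diameter of $K$ in the resistance metric.

\begin{theorem}\label{thm:pcf}
Let $K$ be a pcf fractal approximable by finite weighted graphs, and let $\mu$ be a Borel probability measure of full support. Put
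\[
h_m=d_K\max_{w\in W_m}r_w\,\mu(K_w).
\]
The graph and fractal energy forms are $2\sqrt{h_m}$-quasi-unitarily equivalent, and
\[
0\le(\Delta+1)^{-1}-J(\Delta_m+1)^{-1}J^*\le3h_m,\qquad
\Bigl|\frac1{\lambda_k(\Delta)+1}-\frac1{\lambda_k(\Delta_m)+1}\Bigr|\le3h_m
\]
for $k\le|V_m|$. If $\mu$ is self-similar, there is $c>0$ independent of $m$ such that the resolvent difference has norm at least $ch_m$, and every $\delta$-quasi-unitary equivalence with this $J$ has $\delta\ge c\sqrt{h_m}$.
\end{theorem}

The error $\delta_m$ of \cite{PS} satisfies $h_m\le C\delta_m^2$, and the resolvent and eigenvalue estimates proved there are of order $\delta_m$.

\subsection{Previous works and further developments}
The diffusion on carpets was constructed along subsequences, from pre-carpets by Barlow and Bass (see \cite{BB}) and from cell graphs by Kusuoka and Zhou \cite{KZ}. Barlow, Bass, Kumagai and Teplyaev \cite{BBKT} proved its uniqueness, which is our main external input.

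The work closest to Theorem~\ref{thm:main} is that of Cao and Chen \cite{CC}. They proved Mosco convergence of the full sequence of pre-carpet energies, and remarked that their method can be adapted to cell graphs. Cao, Chen and Qiu \cite{CCQ} treat anisotropic energies on the planar carpet. These convergence theorems give no rate. Oishi \cite{Oi} bounds differences of semigroups by a distance between resistance spaces. He applies this to the gasket and leaves the planar carpet as a conjectured application. Numerical studies of our two approximations are in \cite{BKS,BHS}. To our knowledge, no rate of convergence had been proved for either of them.

On the Sierpi\'nski gasket, the resolvent error in \cite{PS} and \cite[Sec.~4.4]{PZ} is of order $5^{-m/2}$. For individual eigenvalues, the order $5^{-m}$ can be read off from spectral decimation \cite{FS}. Theorem~\ref{thm:pcf} combines the identification operators of \cite{PS} with the standard duality argument for finite elements; see \cite{GRS} for finite elements on fractals.

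Several ingredients of the proof of Theorem~\ref{thm:main} have precedents. Averaging a form over cells goes back to \cite{KZ}. Compactness of families of harmonic functions and decay of energy near cell boundaries appear in \cite{HK,Hi,CC}, and vanishing of boundary energy in \cite{Hi,Mu}; we prove the versions we need. Obtaining a rate from compactness is in the spirit of \cite{AL}. The choice of a layer with little energy is De Giorgi's slicing argument. Analytic dependence on a coupling constant is a familiar tool for composite media \cite{GP}. The new steps are the exponential averaging estimate of Proposition~\ref{prp:avg} and its use in the quadratic iteration of Proposition~\ref{prp:weak}.

Because it uses compactness, our proof gives no numerical value for $\theta$. Finding the optimal value remains open.

\subsection{Structure of the article}
Section~\ref{sec:abstract} reduces quasi-unitary equivalence to a resolvent estimate. Section~\ref{sec:carpets} collects facts on carpets, and Section~\ref{sec:avg} proves the averaging estimate. Both theorems are proved in Section~\ref{sec:proof}, and examples follow in Section~\ref{sec:ex}.

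\section{An abstract criterion for quasi-unitary equivalence}\label{sec:abstract}

We use real Hilbert spaces; all estimates carry over to their complexifications. Let $\E$ and $\wt\E$ be closed, densely defined, non-negative forms in $\HS$ and $\wt\HS$, with operators $\Delta$ and $\wt\Delta$. Put $R=(\Delta+1)^{-1}$ and $\|f\|_1^2=\|f\|^2+\E(f)$, and likewise in $\wt\HS$.

\begin{definition}[{\cite[Def.~2.1]{PS}}]\label{def:que}
The forms are \emph{$\delta$-quasi-unitarily equivalent} if there are bounded operators $J\colon\HS\to\wt\HS$ and $J'\colon\wt\HS\to\HS$, and bounded operators $J^1,J^{\prime1}$ between the form domains, such that
\begin{align*}
\|J\|&\le1+\delta,& \|J'-J^*\|&\le\delta,\\
\|f-J'Jf\|&\le\delta\|f\|_1,& \|u-JJ'u\|&\le\delta\|u\|_1,\\
\|J^1f-Jf\|&\le\delta\|f\|_1,& \|J^{\prime1}u-J'u\|&\le\delta\|u\|_1,
\end{align*}
and $|\wt\E(J^1f,u)-\E(f,J^{\prime1}u)|\le\delta\|f\|_1\|u\|_1$, for all $f\in\dom\E$ and $u\in\dom\wt\E$.
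\end{definition}

\begin{lemma}\label{lem:crit}
Let $\|J\|\le1$ and $0<\eps\le1$. Suppose that
\[
\|f-J^*Jf\|\le\eps\|f\|_1,\qquad\|u-JJ^*u\|\le\eps\|u\|_1,\qquad\|\wt RJ-JR\|\le\eps .
\]
Then the forms are $3\eps^{1/3}$-quasi-unitarily equivalent, and $\|\wt R-JRJ^*\|\le2\eps$.
\end{lemma}

\begin{proof}
Let $\lambda=\eps^{-2/3}$, and let $P,\wt P$ be the spectral projections of $\Delta+1,\wt\Delta+1$ for $[0,\lambda]$. Take $J'=J^*$, $J^1=\wt PJP$ and $J^{\prime1}=PJ^*\wt P$. We have $\|(\Delta+1)Pf\|\le\lambda^{1/2}\|f\|_1$ and $\|(1-\wt P)JR\|\le\lambda^{-1}+\eps$. Hence
\[
Jf-J^1f=J(1-P)f+(1-\wt P)JR(\Delta+1)Pf
\]
has norm at most $(2\lambda^{-1/2}+\eps\lambda^{1/2})\|f\|_1$. The estimate for $J^{\prime1}$ is symmetric. The difference of the forms equals $\langle(JR-\wt RJ)(\Delta+1)Pf,(\wt\Delta+1)\wt Pu\rangle$, which is bounded by $\eps\lambda\|f\|_1\|u\|_1$. Finally, $\wt R-JRJ^*=\wt R(1-JJ^*)+(\wt RJ-JR)J^*$.
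\end{proof}

\begin{lemma}\label{lem:lower}
Let $0\ne\phi\in\dom\wt\E$ with $J^*\phi=0$, and put $\sigma=\|\phi\|/\|\phi\|_1$. Then $\|\wt R-JRJ^*\|\ge\sigma^2$, and Definition~\ref{def:que} can hold with this $J$ only if $\delta\ge\sigma$.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $\|\phi\|^4\le\langle\wt R\phi,\phi\rangle\|\phi\|_1^2$. Moreover $\|\phi-JJ'\phi\|\ge\|\phi\|$, since $\phi$ is orthogonal to the range of $J$.
\end{proof}

\section{Sierpi\'nski carpets and their self-similar energy forms}\label{sec:carpets}

Distances are taken in the maximum norm. Constants $C>0$ and $\theta\in(0,1)$ depend only on $K$ and $\E$, and may increase from line to line. We always take $\theta\ge\max\{L^{-1},\tau^{-1/2}\}$.

\subsection{Carpets and their approximating graphs}
Let $d\ge2$ and $L\ge3$. Divide $Q$ into $L^d$ equal cubes and keep $N<L^d$ of them. Let $Q^{(1)}$ be their union, and let $F_j(x)=x/L+b_j$ map $Q$ onto the $j$-th one.

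\begin{definition}[{\cite{BBKT}, \cite[Def.~2.2]{Ka}}]\label{def:gsc}
The self-similar set $K$ of $(F_j)_j$ is a \emph{generalised Sierpi\'nski carpet} if
\begin{enumerate}
\item $Q^{(1)}$ is invariant under the isometry group $\Sigma$ of $Q$;
\item $Q^{(1)}$ is connected;
\item the interior of $Q^{(1)}\cap I$ is empty or connected whenever $I$ is a product of $d$ grid intervals, each of length $1/L$ or $2/L$;
\item $Q^{(1)}$ contains the edges of $Q$.
\end{enumerate}
\end{definition}

The set $K$ is connected and contains the edges of all $n$-cubes. The set $K\cap\partial Q$ and the overlaps of distinct $n$-cells are $\mu$-null \cite[Lem.~3.2]{Ka}. We also need that
\begin{equation}\label{eq:star}
\text{the $n$-cubes containing a given point $x$ are connected under $\sim$.}
\end{equation}
For $n=1$ this is condition (3), which also connects the children of any one cube that contain $x$. If $Q_v\ni x$ and $Q_w\ni x$ with $v\sim w$, reflection in the common face maps a child of $Q_v$ containing $x$ to an adjacent child of $Q_w$ containing $x$. Thus \eqref{eq:star} follows by induction.

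\subsection{The energy form on the carpet}
Put $\Cc=\F\cap C(K)$. We use three known facts; see \cite{FOT} for the terminology.

\begin{itemize}
\item[(E1)] $(\E,\F)$ is a $\Sigma$-invariant, strongly local, regular Dirichlet form. A continuous function $u$ lies in $\F$ if and only if all $u\circ F_j$ do. For every $u\in\F$ we have $u_w\in\F$ and $\E(u)=\rho^n\sum_{w\in W_n}\E(u_w)$. See \cite[Sec.~2 and Lem.~3.3]{Ka}.

\item[(E2)] $\Delta$ has compact resolvent, and its kernel consists of the constants. For $f\in C(K)$, the functions $\lambda(\Delta+\lambda)^{-1}f$ are continuous and converge uniformly to $f$ as $\lambda\to\infty$. These are consequences of the continuity and the sub-Gaussian bounds of the heat kernel \cite{BB,BBKT}.

\item[(E3)] For $w\in W_n$ let $\varphi_w\colon K\to K_w$ be the map that folds $K$ along the grid hyperplanes of level $n$. Then $u\circ\varphi_w\in\F$ for $u\in\F$. Let $(A,\F)$ be a non-zero, local, regular, conservative Dirichlet form, and put $A^w(u|_{K_w})=N^{-n}A(u\circ\varphi_w)$. Suppose, for every $n$, that $A(u)=\sum_{w\in W_n}A^w(u|_{K_w})$, and that every Euclidean isometry between two (possibly equal) $n$-cells carries the corresponding forms $A^w$ into each other. Then $A$ is a multiple of $\E$. See \cite[Def.~2.15 and Thm.~1.2]{BBKT}.
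\end{itemize}

For a finite union $Y$ of cells we set $\|u\|_Y^2=\int_Yu^2\,d\mu$ and
\[
\E_Y(u)=\rho^n\sum_{w\in W_n,\ K_w\subset Y}\E(u_w),
\]
which does not depend on $n$ once $n$ is large. If $\phi\in\Cc$ vanishes on $\partial Q$, then $\phi\circ F_w^{-1}$, extended by zero, lies in $\Cc$ by (E1). We call it the \emph{copy} of $\phi$ in $K_w$.

\begin{lemma}\label{lem:cut}
Let $\mathcal A$ be a family of $n$-cubes. There is $\chi\in\Cc$ with $0\le\chi\le1$ which equals $1$ on the corresponding cells and vanishes at distance $\ge L^{-n}$ from $\bigcup\mathcal A$, such that $\chi\F\subset\F$ and
\[
\E_{K_w}(\chi u)\le C\bigl(\E_{K_w}(u)+\tau^n\|u\|_{K_w}^2\bigr)\qquad(u\in\F,\ w\in W_n).
\]
\end{lemma}

\begin{proof}
Let $\phi=\lambda(\Delta+\lambda)^{-1}x_i$, with $\lambda$ so large that $|\phi-x_i|\le1/4$. Then $0\le\phi\le1$ and $\Delta\phi$ is bounded. For $u\in\Cc$, the Leibniz rule for the energy measures $\Gamma$ gives
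\[
\int u^2\,d\Gamma(\phi)=\langle\Delta\phi,u^2\phi\rangle-2\int u\phi\,d\Gamma(\phi,u)
\le C\|u\|^2+\frac12\int u^2\,d\Gamma(\phi)+2\E(u).
\]
Let $\xi_i$ be $2\phi-1/2$ truncated to $[0,1]$. Since $\Gamma(\xi_i)\le4\Gamma(\phi)$, multiplication by $\xi_i$ is bounded on $\F$.

We have $\xi_i=x_i$ where $x_i\in\{0,1\}$, and $\xi_i$ is invariant under the reflections of the other coordinates. Hence $\Xi_n\circ F_w=F_w\circ(\xi_1,\dots,\xi_d)$, $w\in W_n$, defines a continuous map $\Xi_n$ on $K$. It keeps each point in every face of the level $n$ grid containing that point.

Let $a$ be the piecewise multi-affine function on this grid which is $1$ at the vertices of the cubes in $\mathcal A$ and $0$ at all other vertices. Put $\chi=a\circ\Xi_n$. Each $\chi_w$ is one of finitely many polynomials in $\xi_1,\dots,\xi_d$. The assertions follow from (E1) and scaling for $u\in\Cc$, and by density for $u\in\F$.
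\end{proof}

\subsection{Comparison of the energies}
In both approximations, $\Pi_m=JJ^*$ is the orthogonal projection onto the functions that are constant on $m$-cells. We regard these \emph{step functions} also as functions on $W_m$, and define on them
\[
\check\E_m(f)=\min\{\E(u):\Pi_mu=f\},\qquad\check\D_m(f)=\min\{\D_m(\phi):J\phi=f\}.
\]
For cell graphs, $\check\D_m=\D_m$. Put $o_w(f)=\max\{|f(v)-f(w)|:v\in W_m,\ Q_v\cap Q_w\ne\emptyset\}$. Let $K_w^+$ be the union of the cells of the same level as $K_w$ that meet $K_w$. The following estimates are of the type introduced in \cite{KZ}.

\begin{lemma}\label{lem:comp}
Let $u\in\F$, and let $f$ be a step function of level $m$.
\begin{enumerate}
\item[(a)] We have $\|u-\Pi_mu\|^2\le C\tau^{-m}\E(u)$. For $v\sim w$ in $W_m$,
\[
\rho^m|\Pi_mu(v)-\Pi_mu(w)|^2\le C\E_{K_v\cup K_w}(u),\qquad\rho^mo_w(\Pi_mu)^2\le C\E_{K_w^+}(u).
\]
\item[(b)] There are $g\in\F$ and $\Phi\in H^1(\Omega_m)$ with mean $f(w)$ on $K_w$ and $Q_w$ respectively, such that $\E(g_w)+\int_Q|\nabla\Phi_w|^2\le Co_w(f)^2$ for all $w\in W_m$.
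\item[(c)] $C^{-1}\check\E_m\le\check\D_m\le C\check\E_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first estimate is the spectral gap applied to each $u_w$. The third follows from the second and \eqref{eq:star}.

For the second we may take $u\in\Cc$. For a suitable reflection $\sigma\in\Sigma$, the function $u_v-u_w\circ\sigma$ vanishes on a face of $Q$. So it suffices to show $(\int g\,d\mu)^2\le C\E(g)$ for all $g\in\Cc$ vanishing on a face. If this fails, there are such functions $g_i$ with mean $1$ and $\E(g_i)\to0$, so $g_i\to1$ in $L^2$. The functions $\min_{\sigma\in\Sigma}|g_i\circ\sigma|$ vanish on $\partial Q$, tend to $1$ in $L^2$, and have energy at most $|\Sigma|\E(g_i)$. Their copies in $K_1$ show that the indicator function of $K_1$ lies in $\F$ and has energy zero. This contradicts (E2).

(b) Give each vertex the value of $f$ on one $m$-cube containing it, and let $a$ be the multi-affine interpolation. Then $a\circ\Xi_m$ and $a$ satisfy the energy bound, and their means differ from $f(w)$ by at most $o_w(f)$. Correct the means with multiples of copies of a fixed function which has mean $1$ and vanishes on $\partial Q$.

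(c) By (a), (b) and \eqref{eq:star}, $\check\E_m$ is comparable to the graph energy. So is $\check\D_m$ for pre-carpets, by (b) and the Poincar\'e inequality on two adjacent cubes.
\end{proof}

\section{Averaging of quadratic forms over cells}\label{sec:avg}

Let $\Bb$ be the space of $\Sigma$-invariant symmetric bilinear forms $B$ on $\F$ with $|B(u)|\le c\,\E(u)$ for some $c$, where $B(u)=B(u,u)$. Let $\|B\|$ be the least such $c$. These forms need not be positive or local. Define
\[
\Rr B(u)=\rho\sum_{j=1}^NB(u\circ F_j).
\]
Then $\Rr$ maps $\Bb$ to itself, $\|\Rr B\|\le\|B\|$ and $\Rr\E=\E$. For $u\in\dom\Delta$ put
\[
|u|_n^2=\E(u)+\tau^{-n}\|\Delta u\|^2 .
\]

\begin{proposition}\label{prp:avg}
For every $B\in\Bb$ and $k\ge0$ there is $\gamma\in\R$ with $|\gamma|\le C\|B\|$ and
\[
|\Rr^{n+k}B(u)-\gamma\E(u)|\le C\theta^k\|B\|\,|u|_n^2\qquad(n\ge0,\ u\in\dom\Delta).
\]
\end{proposition}

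\subsection{Limits of averages}

\begin{lemma}\label{lem:rigid}
If $B_i\in\Bb$, $\|B_i\|\le1$ and $k_i\to\infty$, then a subsequence of $\Rr^{k_i}B_i$ converges pointwise on $\F\times\F$ to a multiple of $\E$.
\end{lemma}

\begin{proof}
Since $\F$ is separable, we may assume that $2\E+\Rr^{k_i-n}B_i$ converges pointwise to some $A_n\in\Bb$, for every $n$. Then $A=A_0$ satisfies $\E\le A\le3\E$ and $A=\Rr^nA_n$ for all $n$. In particular $A$ is closed, has core $\Cc$, and vanishes on constants. It is local, because a small cell meets at most one of two disjoint compact sets.

The Markov property follows as in \cite[Thm.~2.1]{BBKT}. For $u\in\Cc$, locality gives $A((u-\eps)^+,u^-)=0$. Taking the weak limit in $\F$ as $\eps\downarrow0$ gives $A(u^+,u^-)=0$, so $A(u^+)\le A(u)$. Since $u^+\wedge1=1-(1-u^+)^+$, we get $A(u^+\wedge1)\le A(u)$. This extends to $\F$ by lower semicontinuity.

For $v,w\in W_n$ we have $\varphi_w\circ F_v=F_w\circ\sigma$ for some $\sigma\in\Sigma$. Therefore $A^w(u|_{K_w})=\rho^nA_n(u_w)$. As $A_n$ is $\Sigma$-invariant, (E3) applies.
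\end{proof}

\subsection{Local solutions}
For $u\in\F$, $f\in L^2$ and an open set $U\subset K$, we say that \emph{$\Delta u=f$ in $U$} if $\E(u,\phi)=\langle f,\phi\rangle$ for all $\phi\in\Cc$ vanishing outside $U$. For $w\in W_n$ let
\[
U_w=\{x\in K:\dist(x,Q_w)<L^{-n}\}\subset K_w^+ .
\]
For $g\in\F$ define $[g]\in[0,\infty]$ by
\[
[g]^2=\inf\ \rho^{-n}\bigl(\E_{K_w^+}(u)+\tau^{-n}\|f\|^2_{K_w^+}\bigr).
\]
The infimum runs over all $n\ge0$, $w\in W_n$, $u$ and $f$ with $g=u_w$ and $\Delta u=f$ in $U_w$. The quantity $[g]$ is homogeneous in $g$, and $\E(g)\le[g]^2$. Each cell lies in at most $3^d$ sets $K_w^+$ of its level. Hence
\begin{equation}\label{eq:sum}
\rho^n\sum_{w\in W_n}[u_w]^2\le3^d|u|_n^2\quad(u\in\dom\Delta),\qquad\rho^l\sum_{v\in W_l}[g_v]^2\le3^d[g]^2 .
\end{equation}
Put $\Kk=\{g\in\F:[g]<1\}$. By a \emph{representation} of $g\in\Kk$ we mean data $n,w,u,f$ for which the expression under the infimum is less than $1$.

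\begin{lemma}\label{lem:cpt}
$\Kk$ is relatively compact in the Hilbert space $(\F/\R,\E)$.
\end{lemma}

\begin{proof}
We first reduce to a single word. Take a representation of $g\in\Kk$, and subtract a constant so that $g$ has mean zero. Lemma~\ref{lem:comp}(a) and the spectral gap give $\|u_v\|_1\le C$ for all $n$-cells $K_v\subset K_w^+$. Let $\chi$ be the cut-off function of Lemma~\ref{lem:cut} for the $(n+1)$-cubes meeting $Q_w$. Its support is a compact subset of $U_w$, since $L\ge3$.

A cell has only finitely many possible patterns of neighbours. Fix one word for each pattern, and let $w^*$, of length $n^*$, be the one for $w$. With $\Psi=F_w\circ F_{w^*}^{-1}$, put $u^*=(\chi u)\circ\Psi$ and $f^*=\tau^{n^*-n}f\circ\Psi$ on $U_{w^*}$, and extend both by zero. By (E1), density and scaling,
\[
u^*\in\F,\qquad u^*\circ F_{w^*}=g,\qquad\|u^*\|_1+\|f^*\|\le C,
\]
and $\Delta u^*=f^*$ in $U'=\{x\in K:\dist(x,Q_{w^*})<L^{-n^*-1}\}$.

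Now fix $w^*$. The functions $u^*$ form a relatively compact set in $L^2$. It therefore suffices to show that the difference $y$ of any two of them satisfies
\begin{equation}\label{eq:cacc}
\E_{K_{w^*}}(y)\le CL^{-k}+C_k\|y\|\qquad\text{for all }k.
\end{equation}
Let $l=n^*+1+k$. Let $\mathcal A_i$ be the family of $l$-cubes contained in the closed $iL^{-l}$-neighbourhood of $Q_{w^*}$, and let $\chi_i$ be its cut-off function. Let $Z_i$ be the union of the cells corresponding to $\mathcal A_{i+1}\setminus\mathcal A_i$. For $0\le i<L^k$ the function $\chi_i$ vanishes outside $U'$, so by density we may test the equation for $y$ with $\chi_iy$. This gives
\[
\E_{K_{w^*}}(y)\le C\|y\|+|\E_{Z_i}(y,\chi_iy)|\le C\|y\|+C\E_{Z_i}(y)+C\tau^l\|y\|^2 .
\]
Averaging over $i$ proves \eqref{eq:cacc}.
\end{proof}

\subsection{Energy near the boundary of a cell}
Let $W_l^\partial$ be the set of $v\in W_l$ with $Q_v\cap\partial Q\ne\emptyset$, and let $\Lambda_l$ be the union of the corresponding cells. Put
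\[
\eta_l=\sup_{g\in\Kk}\ \rho^l\sum_{v\in W_l^\partial}[g_v]^2,\qquad\eta'_l=\sup_{g\in\Kk}\E_{\Lambda_l}(g)\le\eta_l .
\]

\begin{lemma}\label{lem:layer}
We have $\eta_l\le C\theta^l$.
\end{lemma}

\begin{proof}
The decreasing limit $\beta(u)=\lim_l\E_{\Lambda_l}(u)$ defines a form $\beta\in\Bb$ with $0\le\beta\le\E$.

\emph{Step 1: if $\beta(g)=\E(g)$, then $g$ is constant.} Such a $g$ is constant on every cell not meeting $\partial Q$. By \eqref{eq:star} and Lemma~\ref{lem:comp}(a), it is locally constant on $K\setminus\partial Q$. Call a vertex \emph{inner} if it is not on $\partial Q$. For $n\ge1$, the inner vertices of an $n$-cube are joined by edges lying in $K\setminus\partial Q$, and two intersecting $n$-cubes share an inner vertex. So $g$ has the same value at all inner vertices, and hence on all cells not meeting $\partial Q$. These cells cover $K$ up to a null set.

\emph{Step 2: $\beta=0$.} If $ww'\in W_{n+l}^\partial$ with $w\in W_n$, then $w\in W_n^\partial$ and $w'\in W_l^\partial$. Hence
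\begin{equation}\label{eq:beta}
\beta(u)\le\rho^n\sum_{w\in W_n^\partial}\beta(u_w).
\end{equation}
In particular $\beta\le\Rr\beta$. By Lemma~\ref{lem:rigid}, $\Rr^n\beta$ increases to $c\,\E$ for some $c\le1$.

Step 1 and Lemma~\ref{lem:cpt} show that $\E-\beta$ has a positive lower bound on the set of $g\in\Kk$ with $\E(g)\ge3^{-d}/2$. By homogeneity,
\[
\E(g)\le\tfrac123^{-d}[g]^2+C(\E-\beta)(g)\qquad(g\in\F).
\]
Apply this to the functions $u_w$, $w\in W_n$, for a non-constant $u\in\dom\Delta$. Summing with \eqref{eq:sum} and letting $n\to\infty$ gives $\E(u)\le\frac12\E(u)+C(1-c)\E(u)$. Thus $c<1$. Now \eqref{eq:beta} and $\beta\le c\,\E$ give $\beta(u)\le c\,\E_{\Lambda_n}(u)\to c\beta(u)$, so $\beta=0$.

\emph{Step 3: the rate.} Step 2 and Lemma~\ref{lem:cpt} give $\eta'_l\to0$. Take a representation $g=u_w$ of $g\in\Kk$, and let $l\ge3$. The sets $K_{wv}^+$, $v\in W_l^\partial$, are covered by the sets $F_{w'}(\Lambda_{l-2})$, where $Q_{w'}$ runs over the $(n+1)$-cubes meeting $Q_w$. For these $w'$ we have $U_{w'}\subset U_w$ and $K_{w'}^+\subset K_w^+$, so $\rho\sum_{w'}[u_{w'}]^2\le3^d$. It follows that
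\[
\eta_l\le3^d\bigl(3^d\eta'_{l-2}+\tau^{-l}\bigr)\longrightarrow0 .
\]
Splitting words as in Step 2 gives $\eta_{k+l}\le\eta_k\eta_l$, so the decay is exponential.
\end{proof}

\subsection{Proof of the averaging estimate}

\begin{proof}[Proof of Proposition~\ref{prp:avg}]
Define seminorms on $\Bb$ by
\[
q(B)=\sup_{g,h\in\Kk}|B(g,h)|,\qquad\bar q(B)=\inf_{\gamma\in\R}q(B-\gamma\E).
\]
Then $q(B)\le\|B\|$, and $|B(g,h)|\le q(B)[g][h]$ when $[g]$ and $[h]$ are finite. By \eqref{eq:sum}, $q(\Rr^kB)\le3^dq(B)$ for all $k$. By Lemma~\ref{lem:cpt}, the convergence in Lemma~\ref{lem:rigid} is uniform on $\Kk\times\Kk$. Therefore
\[
\omega_k:=\sup_{\|B\|\le1}\bar q(\Rr^kB)\longrightarrow0 .
\]

To iterate this, we must replace $\|B\|$ by $q(B)$. Let $S=(1+\tau^{-l}\Delta)^{-1}$, and define $\wt B\in\Bb$ by $\wt B(g,h)=\Rr^lB(Sg,Sh)$. The spectral theorem gives $|Sg|_l^2\le\E(g)$. So \eqref{eq:sum} yields
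\[
\|\wt B\|\le3^dq(B).
\]
We claim that there are $\eps_l\to0$, independent of $B$, with
\begin{equation}\label{eq:smooth}
q(\Rr^lB-\wt B)\le\eps_l\,q(B).
\end{equation}

The quadratic form $e_l(g)=\E(g-Sg)+\tau^{-l}\|\Delta Sg\|^2$ is at most $\E(g)$ and tends to $0$ as $l\to\infty$. By Lemma~\ref{lem:cpt}, it does so uniformly on $\Kk$. Take a representation of $g\in\Kk$. If $v\in W_l\setminus W_l^\partial$, test functions for $U_v$ vanish on $\partial Q$ and can be copied into $K_w$. Hence $\Delta g=\tau^{-n}f_w$ in $U_v$, where $\|\tau^{-n}f_w\|\le1$. Consequently
\[
\rho^l\sum_{v\notin W_l^\partial}[(g-Sg)_v]^2\le C\bigl(e_l(g)+\tau^{-l}\bigr).
\]
For $v\in W_l^\partial$ we have $K_v^+\subset\Lambda_{l-1}$. As $Sg\in\dom\Delta$, we get
\[
\rho^l\sum_{v\in W_l^\partial}\bigl([g_v]^2+[(Sg)_v]^2\bigr)\le\eta_l+C\bigl(\eta'_{l-1}+e_l(g)\bigr).
\]
For $g,h\in\Kk$ write
\[
(\Rr^lB-\wt B)(g,h)=\rho^l\sum_{v\in W_l}\bigl(B(g_v,h_v)-B((Sg)_v,(Sh)_v)\bigr).
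\]
For $v\in W_l^\partial$ estimate the two terms separately. For the other $v$, rewrite the summand as $B((g-Sg)_v,h_v)+B((Sg)_v,(h-Sh)_v)$. The Cauchy--Schwarz inequality, the two bounds above and \eqref{eq:sum} now give \eqref{eq:smooth}.

Since $\Rr^{k+l}B=\Rr^k(\Rr^lB-\wt B)+\Rr^k\wt B$, we obtain
\[
\bar q(\Rr^{k+l}B)\le3^d(\eps_l+\omega_k)\,q(B).
\]
Choose $k$ and $l$ so that the factor is at most $1/2$, and put $k_0=k+l$. Applying the estimate to $B-\gamma\E$ gives $\bar q(\Rr^{k_0}B)\le\frac12\bar q(B)$. Hence, for every $k$, there is $\gamma$ with $q(\Rr^kB-\gamma\E)\le C\theta^k\|B\|$. As $q(\E)>0$, we have $|\gamma|\le C\|B\|$. Finally, evaluate $\Rr^kB-\gamma\E$ at the functions $u_w$, $w\in W_n$, and sum using \eqref{eq:sum}.
\end{proof}

\section{Proof of the quasi-unitary equivalence}\label{sec:proof}

We first treat $\check\D_m$ as a small perturbation of $\E$, and then remove the smallness by analytic continuation.

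The \emph{Green operator} $G_A$ of a form $A$ is the inverse of its operator on functions of mean zero, extended by zero on constants. We write $G=G_\E$. For $f$ of mean zero,
\begin{equation}\label{eq:green}
\langle G_Af,f\rangle=\sup_u\bigl(2\langle f,u\rangle-A(u)\bigr).
\end{equation}

\subsection{Decoupling of cells}
For $a\in[1/2,2]$, $z\in[0,1]$ and $m\ge j\ge0$ put
\[
A_m(u)=a\E(u)+z\check\D_m(\Pi_mu),\qquad A_{m,j}(u)=\min_{y\in\F}\bigl(A_m(y)+\tau^{m-j}\|u-y\|^2\bigr).
\]
By Lemma~\ref{lem:comp}(c), $0\le A_{m,j}\le A_m\le C\E$ on $\F$, so these forms lie in $\Bb$. By the spectral theorem,
\begin{equation}\label{eq:yosida}
A_{m,j}(u)=\langle(G_{A_m}+\tau^{j-m})^{-1}u,u\rangle\qquad\text{for $u\in L^2$ of mean zero.}
\end{equation}

\begin{lemma}\label{lem:dec}
Let $k\ge2$, $p=j+2k$ and $m=n+p$. For $u\in\dom\Delta$,
\[
0\le A_{m,j}(u)-\Rr^nA_{p,j}(u)\le C\theta^k|u|_n^2 .
\]
\end{lemma}

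\begin{proof}
Restriction to the $n$-cubes gives $A_m\ge\Rr^nA_p$. Moreover
\[
\tau^{m-j}\|u-y\|^2=\rho^n\sum_{w\in W_n}\tau^{p-j}\|u_w-y_w\|^2 .
\]
This proves the lower bound. For the upper bound we glue the minimisers of the individual cells.

Fix $w\in W_n$ and put $g=u_w$. Let $y$ be the minimiser for $A_{p,j}(g)$, and let $h=y-g$. Comparison with the competitor $g$ gives
\[
A_p(y)+\E(h)+\tau^{2k}\|h\|^2\le C\E(g).
\]
Let \emph{layer $i$} consist of the $2k$-cubes at distance $iL^{-2k}$ from $\partial Q$, and let $Y_i$ be the union of their cells. Then $Y_i\subset\Lambda_k$ for $i<L^k$. By averaging, there is $i\in\{1,\dots,L^k-3\}$ such that $Z=Y_i\cup Y_{i+1}\cup Y_{i+2}$ satisfies
\[
\E_Z(h)+\tau^{2k}\|h\|_Z^2\le CL^{-k}\E(g).
\]
For pre-carpets, let $\phi\in H^1(\Omega_p)$ be the minimiser for $\check\D_p(\Pi_py)$. In this case we choose $i$ so that, in addition, layer $i+1$ contributes at most $CL^{-k}\E(g)$ to $\D_p(\phi)$.

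Let $\chi$ be the cut-off function for the layers $>i$, and put $y'=g+\chi h$. Then $y'=g$ on the layers $<i$, $y'=y$ on the layers $>i$, and $\|y'-g\|\le\|y-g\|$. By Lemmas~\ref{lem:cut} and~\ref{lem:layer},
\begin{equation}\label{eq:outer}
\E_{Y_0\cup\dots\cup Y_{i+2}}(y')\le C\bigl(\E_{\Lambda_k}(g)+L^{-k}\E(g)\bigr)\le C\theta^k[g]^2 .
\end{equation}
Do this for every $w$, and define $V$ by $V_w=y'$. Then $V-u$ is a sum of copies of the functions $\chi h$. Approximating each $h$ from $\Cc$ shows that $V\in\F$. We claim that
\begin{equation}\label{eq:glue}
A_m(V)\le\rho^n\sum_{w\in W_n}\bigl(A_p(y)+C\theta^k[u_w]^2\bigr),
\end{equation}
where $y$ depends on $w$. For the term $a\E$ this follows from \eqref{eq:outer}. It remains to treat $\check\D_m(\Pi_mV)$.

\emph{Cell graphs.} An edge with both ends in the layers $>i$ of one $n$-cube contributes the same as it does for $y$. Every other edge has both ends in the layers $\le i+1$ of their respective $n$-cubes. These edges are controlled by Lemma~\ref{lem:comp}(a) and \eqref{eq:outer}.

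\emph{Pre-carpets.} Let $\Phi$ be the extension of $\Pi_mV$ from Lemma~\ref{lem:comp}(b). By Lemma~\ref{lem:comp}(a) and \eqref{eq:outer}, its total energy in the layers $\le i+1$ of all $n$-cubes is at most $C\theta^k\rho^n\sum_w[u_w]^2$.

For each $w$, let $\psi\colon Q\to[0,1]$ be $L^{2k}$-Lipschitz, equal to $0$ on the layers $\le i$ and to $1$ on the layers $\ge i+2$. Replace $\Phi_w$ by $\Phi_w+\psi(\phi-\Phi_w)$. Then restore the means on the $p$-cubes of layer $i+1$, as in Lemma~\ref{lem:comp}(b). On each of these cubes $\phi-\Phi_w$ has mean zero. Since $p\ge2k$, the Poincar\'e inequality bounds the new energy on such a cube by $C$ times the energies of $\phi$ and $\Phi_w$ on it. The resulting function lies in $H^1(\Omega_m)$, has means $\Pi_mV$, and agrees with $\phi$ on the layers $\ge i+2$.

This proves \eqref{eq:glue} in both cases. Using $V$ as a competitor for $A_{m,j}(u)$ and applying \eqref{eq:sum} completes the proof.
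\end{proof}

\subsection{Convergence for weak coupling}

\begin{proposition}\label{prp:weak}
There is $z_0>0$ with the following property. For $z\in[0,z_0]$, let $G_m=G_m(z)$ be the Green operator of $\E+z\check\D_m\circ\Pi_m$. Then there is $c(z)\in[1/2,2]$ such that $\|G_m-c(z)G\|\le C\theta^m$ for all $m$.
\end{proposition}

\begin{proof}
All operators act on functions of mean zero. Call a triple $(j,\eps,c)$ \emph{admissible} if
\[
\pm(G_m-cG)\le\eps\,(G+\tau^{j-m})\qquad\text{for all }m\ge j .
\]
Suppose that $(j,\eps,c)$ is admissible, with $\eps\le1/4$ and $c\in[1/2,2]$, and let $k\ge2$. We show that there is $c'$ such that
\begin{equation}\label{eq:step}
|c'-c|\le C\eps\qquad\text{and}\qquad\bigl(j+3k,\ C(\eps^2+\theta^k),\ c'\bigr)\text{ is admissible.}
\end{equation}

For $m\ge j$ put
\[
t=\tau^{j-m},\qquad P=cG+t,\qquad E=G_m-cG,\qquad b_m=(P+E)^{-1}-P^{-1}.
\]
Admissibility gives $E=P^{1/2}XP^{1/2}$ with $\|X\|\le2\eps\le1/2$. Since $b_m=P^{-1/2}((1+X)^{-1}-1)P^{-1/2}$, we get
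\begin{equation}\label{eq:b}
\pm b_m\le4\eps P^{-1},\qquad\pm(Pb_mP+E)\le8\eps^2P .
\end{equation}
As forms, $P^{-1}\le2\E$ and $P^{-1}\le t^{-1}$. By \eqref{eq:yosida}, the form of $b_m$ is the difference of the forms $A_{m,j}$ for the parameters $(1,z)$ and $(1/c,0)$. So it lies in $\Bb$, with norm at most $8\eps$.

Let $p=j+2k$, and let $\gamma$ be given by Proposition~\ref{prp:avg} for $b_p$ and $k$. Then $|\gamma|\le C\eps$, and $\gamma$ does not depend on $m$. For $m\ge j+3k$ write $m=n+k+p$. Lemma~\ref{lem:dec}, with $n+k$ in place of $n$, and Proposition~\ref{prp:avg} give
\begin{equation}\label{eq:bu}
|b_m(u)-\gamma\E(u)|\le|b_m(u)-\Rr^{n+k}b_p(u)|+|\Rr^{n+k}b_p(u)-\gamma\E(u)|\le C\theta^k|u|_n^2 .
\end{equation}

Take $u=Gf$ and put $s=\tau^{-n}=\tau^{3k}t$. Then $\E(u)=\langle Gf,f\rangle$, $|u|_n^2=\langle(G+s)f,f\rangle$ and $Pf=cu+tf$. The first inequality in \eqref{eq:b} yields
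\[
|b_m(Pf)-c^2b_m(u)|\le C\bigl(t^{1/2}\E(u)^{1/2}\|f\|+t\|f\|^2\bigr)\le C(t/s)^{1/2}|u|_n^2 .
\]
Together with \eqref{eq:bu}, this gives $\pm(Pb_mP-\gamma c^2G)\le C\theta^k(G+s)$. By the second inequality in \eqref{eq:b},
\[
\pm(E+\gamma c^2G)\le C(\eps^2+\theta^k)(G+s).
\]
Since $s=\tau^{j+3k-m}$, this is \eqref{eq:step} with $c'=c-\gamma c^2$.

Now fix the constants in \eqref{eq:step}. Define $\eps_{i+1}=\eps_i^{3/2}$, with $\eps_0\le1/4$ so small that $2C\eps_0^{1/2}\le1$ and $C\sum_i\eps_i\le1/2$. By Lemma~\ref{lem:comp}(c), there is $z_0\in(0,1]$ such that $(0,\eps_0,1)$ is admissible for all $z\le z_0$. Let $k_i\ge2$ be minimal with $\theta^{k_i}\le\eps_i^2$, and put $j_0=0$ and $j_{i+1}=j_i+3k_i$.

Repeated use of \eqref{eq:step} gives admissible triples $(j_i,\eps_i,c_i)$ with $c_i\in[1/2,2]$. The $c_i$ converge to some $c(z)$, and $|c_i-c(z)|\le C'\eps_i$. As $\log(1/\eps_i)$ grows geometrically, we also have $j_{i+1}\le C'\log(1/\eps_i)$. For $j_i\le m<j_{i+1}$ we conclude that
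\[
\|G_m-c(z)G\|\le C''\eps_i\le C''e^{-m/C'} .\qedhere
\]
\end{proof}

\subsection{Quasi-unitary equivalence on carpets}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\zeta\in[0,1]$ let $H_m(\zeta)$ be the Green operator of $(1-\zeta)\check\E_m+\zeta\check\D_m$, extended by zero on the orthogonal complement of the step functions. On step functions of mean zero,
\[
H_m(\zeta)=H_m(0)^{1/2}\bigl(1-\zeta+\zeta T_m\bigr)^{-1}H_m(0)^{1/2},
\]
where $T_m$ is self-adjoint with spectrum in $[C^{-1},C]$, by Lemma~\ref{lem:comp}(c). Thus the $H_m$ extend holomorphically to a fixed convex neighbourhood $O\subset\mathbb C$ of $[0,1]$, and are uniformly bounded there.

By \eqref{eq:green}, for $0\le\zeta<1$,
\[
H_m(\zeta)=\frac1{1-\zeta}\,\Pi_m\,G_m\Bigl(\frac\zeta{1-\zeta}\Bigr)\,\Pi_m .
\]
Lemma~\ref{lem:comp}(a) gives $\|G-\Pi_mG\Pi_m\|\le C\tau^{-m/2}$. So Proposition~\ref{prp:weak} shows that, for $\zeta\in I=[0,z_0/(1+z_0)]$, the operators $H_m(\zeta)$ converge to a multiple of $G$ with error at most $C\theta^m$.

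We now use the two-constants theorem \cite[Sec.~4.3]{Ra}. For each compact $O'\subset O$ it provides $\omega>0$ such that a holomorphic function bounded by $1$ on $O$ and by $\eps\le1$ on $I$ is bounded by $\eps^\omega$ on $O'$. Applied to the matrix elements of $H_{m+1}-H_m$, it gives
\[
\sup_{\zeta\in O'}\|H_{m+1}(\zeta)-H_m(\zeta)\|\le C\theta^{\omega m}.
\]
Hence $H_m$ converges locally uniformly on $O$ to a holomorphic function $H$. Its values on $I$ lie in the line $\mathbb CG$, so by the identity theorem all its values do. Write $H(1)=\kappa G$. Then $\kappa>0$, because $H_m(1)\ge C^{-1}H_m(0)$ and $H_m(0)\to G$. After increasing $\theta$, we have $\|H_m(1)-\kappa G\|\le C\theta^m$.

Let $\hat G_m$ be the Green operator of $\kappa\D_m$ in $\HS_m$. By \eqref{eq:green}, $J\hat G_mJ^*=\kappa^{-1}H_m(1)$. Therefore
\begin{equation}\label{eq:final}
\|J\hat G_mJ^*-G\|\le C\theta^m .
\end{equation}
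The operator $J^*J$ is an orthogonal projection, and $\|f-J^*Jf\|^2\le C\tau^{-m}\D_m(f)$. Indeed, $J^*J=1$ for graphs, and for pre-carpets this is the Poincar\'e inequality in each cube. It follows that $\|(1-J^*J)\hat G_m^{1/2}\|\le C\tau^{-m/2}$. With \eqref{eq:final} this gives $\|\hat G_m\|\le C$, and then
\begin{equation}\label{eq:final2}
\|(1-J^*J)\hat G_m\|\le C\tau^{-m/2}.
\end{equation}
The operators $J\hat G_mJ^*$ and $J^*J\hat G_mJ^*J$ have the same non-zero eigenvalues. So \eqref{eq:ev} follows from \eqref{eq:final}, \eqref{eq:final2} and the min-max principle.

The same two estimates give $\|GJ-J\hat G_m\|\le C\theta^m$. The operator $J$ preserves constants and means, and on functions of mean zero
\[
(\Delta+1)^{-1}J-J(\Delta_m+1)^{-1}=(1+G)^{-1}(GJ-J\hat G_m)(1+\hat G_m)^{-1}.
\]
On constants the left-hand side vanishes. Together with Lemma~\ref{lem:comp}(a), this verifies the hypotheses of Lemma~\ref{lem:crit} with $\eps=C\theta^m$ for large $m$. We obtain the quasi-unitary equivalence and the upper bound in \eqref{eq:res}. The finitely many remaining $m$ are covered by increasing $C$ and taking $J^1=J^{\prime1}=0$.

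For the lower bound, fix a non-zero function in $\Cc$ which has mean zero and vanishes on $\partial Q$. Its copy $\phi$ in an $m$-cell satisfies $J^*\phi=0$ and $\E(\phi)\le C\tau^m\|\phi\|^2$. Now apply Lemma~\ref{lem:lower}.
\end{proof}

\subsection{The sharp rate on pcf fractals}\label{ssec:pcf}
In this subsection $K$ is a pcf self-similar set with a compatible and self-similar sequence of graph energies $\E_m$ on the vertex sets $V_m=\bigcup_{w\in W_m}F_w(V_0)$, with renormalisation factors $r_j\in(0,1)$. This is what \emph{approximable by finite weighted graphs} means in \cite{PS}.

We use the following facts from \cite{Ki} and \cite[Sec.~3]{PS}. The limit form satisfies
\[
\E(u)=\sum_{w\in W_m}r_w^{-1}\E(u_w),\qquad|u(x)-u(y)|^2\le d_K\E(u),
\]
with $d_K<\infty$. The $m$-harmonic functions $\psi_x$, $x\in V_m$, with $\psi_x(y)=\delta_{xy}$ on $V_m$, form a non-negative partition of unity. Moreover $\psi_x=0$ on $K_w$ unless $x\in F_w(V_0)$.

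The graph carries the measure $\mu_m(x)=\int\psi_x\,d\mu$, and $\Delta_m$ is the operator of $\E_m$ in $\ell^2(V_m,\mu_m)$. With $Jf=\sum_xf(x)\psi_x$ and $Iu=u|_{V_m}$, we have $IJ=1$ and $\E(Jf,u)=\E_m(f,Iu)$.

\begin{proof}[Proof of Theorem~\ref{thm:pcf}]
Write $h=h_m$. Estimating cell by cell gives
\begin{equation}\label{eq:key}
\sum_{x\in V_m}\int|u-u(x)|^2\psi_x\,d\mu\le\sum_{w\in W_m}\mu(K_w)\,d_K\E(u_w)\le h\E(u).
\end{equation}
By Jensen's inequality, both $\|u-JIu\|^2$ and $\|J^*u-Iu\|^2$ are at most $h\E(u)$. For $u=Jf$, the left-hand side of \eqref{eq:key} equals $\|f\|^2-\|Jf\|^2$. Hence
\begin{equation}\label{eq:lump}
0\le1-J^*J\le h\Delta_m .
\end{equation}
These bounds verify Definition~\ref{def:que} with $J'=J^*$, $J^1=J$, $J^{\prime1}=I$ and $\delta=2\sqrt h$.

Let $R=(\Delta+1)^{-1}$, $R_m=(\Delta_m+1)^{-1}$ and $R'=J(\Delta_m+J^*J)^{-1}J^*$. For $u=Rg$, completing the square gives
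\[
\langle(R-R')g,g\rangle=\min_f\|u-Jf\|_1^2 .
\]
The function $e=u-JIu$ satisfies $Ie=0$. So $\|e\|^2\le h\E(e)$ and
\[
\E(e)=\E(u,e)=\langle\Delta u,e\rangle\le\|g\|\,(h\E(e))^{1/2}.
\]
Thus $\E(e)\le h\|g\|^2$, and $0\le R-R'\le h(1+h)$. By \eqref{eq:lump},
\[
(1+h)^{-1}R'\le JR_mJ^*\le R'\le R\le1 .
\]
Therefore $0\le R-JR_mJ^*\le\min\{1,2h+h^2\}\le3h$.

The operators $JR_mJ^*$ and $R_m^{1/2}J^*JR_m^{1/2}$ have the same non-zero eigenvalues. By \eqref{eq:lump}, the latter lies between $R_m-h$ and $R_m$. So the $k$-th largest eigenvalues of $R$ and of $R_m$ both exceed that of $JR_mJ^*$ by an amount in $[0,3h]$. This proves the eigenvalue estimate.

Finally, let $\mu$ be self-similar. The harmonic functions form a finite-dimensional space, so there is a non-zero $\phi_0\in\dom\E$ which vanishes on $V_0$ and is $L^2$-orthogonal to them. Let $\phi$ be its copy in an $m$-cell maximising $r_w\mu(K_w)$. Then $J^*\phi=0$ and
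\[
\frac{\E(\phi)}{\|\phi\|^2}=\frac{d_K}{h}\,\frac{\E(\phi_0)}{\|\phi_0\|^2}.
\]
Since $h\le d_K$, Lemma~\ref{lem:lower} gives both lower bounds.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The Sierpi\'nski carpet and the Menger sponge}
Theorem~\ref{thm:main} applies to the standard carpet ($d=2$, $L=3$, $N=8$) and to the Menger sponge ($d=3$, $L=3$, $N=20$). Let $\ell_{k,m}$ be the $k$-th eigenvalue of the unweighted combinatorial Laplacian of $(W_m,\sim)$. Let $\nu_{k,m}$ be the $k$-th Neumann eigenvalue of $\Omega_m$. With $\kappa$ and $\kappa'$ the constants of the two approximations, we obtain for fixed $k\ge2$
\[
\kappa\,\tau^m\ell_{k,m}=\lambda_k(\Delta)+O(\theta^m),\qquad\kappa'(\tau/L^2)^m\nu_{k,m}=\lambda_k(\Delta)+O(\theta^m).
\]
In particular, the ratios $\ell_{k,m}/\ell_{k,m+1}$ and $L^2\nu_{k,m}/\nu_{k,m+1}$ converge to the time scale factor $\tau$ at an exponential rate.

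\subsection{The interval and the Sierpi\'nski gasket}
On $[0,1]$ with dyadic cells and Lebesgue measure, $h_m=4^{-m}$. The resolvent error is at most $3\cdot4^{-m}$, whereas $\delta_m=(1+\sqrt2)2^{-m}$ in \cite{PS}. On the Sierpi\'nski gasket with its standard energy and measure, the resolvent error has exact order $5^{-m}$.

For unequal weights the gain can exceed a square. Divide $[0,1]$ at $1/3$, so that $(r_1,r_2)=(1/3,2/3)$, and give $\mu$ the weights $(2/3,1/3)$. The error $\delta_m$ of \cite{PS} is then of order $(2/3)^m$, while the resolvent error has exact order $(2/9)^m$.

\end{document}
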